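\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Rr}{\mathcal R}
\newcommand{\calL}{\mathscr L}
\newcommand{\one}{\mathbf 1}
\newcommand{\Gb}{\widehat G}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A characterization of maximal regularity]{A Weis-type characterization of maximal regularity for operators which are measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize maximal $L^p$-regularity of $u'+A(t)u=f$ in a UMD space by the $\Rr$-boundedness of a single family of operators. The $A(t)$ are only measurable in time. We assume that they act boundedly on an arbitrarily short piece of the fractional domain scale of one operator with a bounded $H^\infty$-calculus. This removes the commutation assumption from a theorem of Gallarati and Veraar, and replaces their sufficient condition by a necessary and sufficient one.

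As a consequence, the two conditions of Weis' theorem, imposed on the evolution family, give maximal regularity for all $p\in(1,\infty)$ and all $A_p$-weights. An example shows that this is false without the assumption on the scale, even in a Hilbert space.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\label{eq:CP}
u'(t)+(\lambda+A(t))u(t)=f(t),\qquad t\in I.
\end{equation}
Here $\lambda\ge0$ and $I\subseteq\R$ is an open interval. If the left endpoint $a$ of $I$ is finite, we impose $u(a)=0$. Our standing assumption is the following.
\begin{enumerate}
\item[\textbf{(A)}] $X_0$ is a UMD space, $X_1$ is the domain of an invertible sectorial operator $A_0$ on $X_0$, and $A:I\to\calL(X_1,X_0)$ is bounded, with $t\mapsto A(t)x$ strongly measurable for all $x\in X_1$.
\end{enumerate}
For $p\in(1,\infty)$ and a Muckenhoupt weight $v\in A_p(\R)$, let $\mathrm{MR}^p(I,v)$ be the space of all $u\in W^{1,p}(I,v;X_0)\cap L^p(I,v;X_1)$ which satisfy the initial condition. We say that $A$ has \emph{maximal $L^p_v$-regularity} if for all $\lambda\ge0$ and $f\in L^p(I,v;X_0)$ problem \eqref{eq:CP} has a unique solution in $\mathrm{MR}^p(I,v)$, and
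\begin{equation}\label{eq:MR}
\lambda\|u\|_{L^p(I,v;X_0)}+\|u\|_{\mathrm{MR}^p(I,v)}\le C\|f\|_{L^p(I,v;X_0)}
\end{equation}
with $C$ independent of $\lambda$ and $f$.

For constant $A$ the situation is well understood. In a Hilbert space it suffices that the semigroup is bounded and analytic (de Simon \cite{dS}). In a UMD space, Weis \cite{Weis} characterized maximal regularity by the $\Rr$-boundedness of $\{e^{-tA}:t>0\}$ and $\{tAe^{-tA}:t>0\}$. Continuous and relatively continuous families can be reduced to this case \cite{ACFP,PS}. For measurable families new phenomena occur. For instance, maximal regularity may depend on $p$ \cite{BMV}.

An abstract $L^p$-theory for measurable $A$ was developed by Gallarati and Veraar \cite[Theorem 4.9]{GV}. They assume that $A_0$ has a bounded $H^\infty$-calculus of angle $<\pi/2$, and that $A(t)-A_0$ has an evolution family $T(t,s)$ which \emph{commutes} with $e^{-rA_0}$. They also assume a condition (Rbdd): up to an exponential factor, the integral operators with kernels $k(t-s)T(t,s)$ are $\Rr$-bounded on $L^p(\R,v;X_0)$, where $k$ ranges over all kernels dominated by the maximal operator. This condition was verified under weighted estimates in $L^q$-spaces in \cite{GLV}, and applied to systems in \cite{GV2}. Lorist \cite{Lo} proved it in UMD function spaces when $T$ is $\ell^s$-bounded for all $s\in(1,\infty)$. For concrete differential operators more is known, see \cite{DK} for VMO coefficients and \cite{SS} for a necessary and sufficient condition in one space dimension. The abstract theorem, however, gives only a sufficient condition, and the commutation assumption essentially restricts its direct use to coefficients which are constant in space.

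We replace commutation by the following condition.
\begin{enumerate}
\item[\textbf{(S)}] $A_0$ has a bounded $H^\infty$-calculus of some angle, and there are $\delta\in(0,\frac12)$ and $M\geq0$ such that, for each $x\in\Dom(A_0^{1+\delta})$ and almost all $t\in I$, one has $A(t)x\in\Dom(A_0^\delta)$ and
\[\|A_0^{\theta}A(t)x\|_{X_0}\le M\|A_0^{1+\theta}x\|_{X_0},\qquad\theta=\pm\delta.\]
\end{enumerate}
The inequality holds if $A(t)$ commutes with $A_0$. It also holds on $L^q(\R^d)$, with $A_0=(1-\Delta)^{m/2}$, for differential operators of order $m$ whose coefficients are bounded and H\"older continuous in space, uniformly in time. It involves no smallness, no ellipticity and no regularity in time.

The first result says that under (S) the conditions of Weis remain sufficient for measurable families. Evolution families are defined in Section \ref{sec:evol}.

\begin{theorem}\label{thm:weis}
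Assume \textup{(A)} and \textup{(S)}, and let $S$ be an evolution family for $A$. If
\begin{equation}\label{eq:weis}
\{S(t,s):s<t\}\subseteq\calL(X_0)\quad\text{and}\quad\{(t-s)S(t,s):s<t\}\subseteq\calL(X_0,X_1)
\end{equation}
are $\Rr$-bounded, then $A$ has maximal $L^p_v$-regularity for all $p\in(1,\infty)$ and $v\in A_p$.

If $X_0$ is a Hilbert space and $S$ is uniformly bounded on $X_0$ and on $X_1$, then maximal $L^p_v$-regularity for one, or for all, pairs $(p,v)$ is equivalent to the estimate $\|S(t,s)\|_{\calL(X_0,X_1)}\le C/(t-s)$.
\end{theorem}

We derive this from our main result, which needs no evolution family. Let $Gu=u'+Au$ on $\mathrm{MR}^p(I,v)$. An \emph{admissible realization} of $G$ is a sectorial operator $\Gb$ on $L^p(I,v;X_0)$ which extends $G$ and satisfies $\Dom(\Gb^2)\subseteq\Dom(G)$. One exists as soon as the sets \eqref{eq:weis} are bounded, and then $(\lambda+\Gb)^{-2}$ has the non-singular kernel $(t-s)e^{-\lambda(t-s)}S(t,s)$.

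\begin{theorem}\label{thm:main}
Assume \textup{(A)} and \textup{(S)}. For $p\in(1,\infty)$ and $v\in A_p$ the following are equivalent.
\begin{enumerate}
\item $A$ has maximal $L^p_v$-regularity.
\item $G$ has an admissible realization $\Gb$ such that $\{\lambda(\lambda+\Gb)^{-2}:\lambda>0\}$ is $\Rr$-bounded from $L^p(I,v;X_0)$ to $L^p(I,v;X_1)$.
\end{enumerate}
The implication $(1)\Rightarrow(2)$ holds without \textup{(S)}.
\end{theorem}

In Section \ref{sec:comm} we check that the hypotheses of \cite[Theorem 4.9]{GV} imply (S) and (2), after a shift of $A$. That theorem also admits $p=1$ and non-UMD spaces of finite cotype, which we do not treat. In Theorem \ref{thm:weis} the UMD property cannot be weakened to finite cotype, even for $A(t)=A_0$; see \cite{LNVW}.

The theorems of de Simon and Weis need no condition like (S), and one would like to omit it here as well. This is impossible.

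\begin{theorem}\label{thm:ex}
Let $q\in(1,\infty)$ and $I=(0,1)$. There are $X_0$, $A_0$ and $A$ as in \textup{(A)}, with $X_0$ isomorphic to $\ell^q$ and $A_0$ of angle zero, such that:
\begin{enumerate}
\item[(i)] $A(t)$ commutes with $e^{-rA_0}$, and $A-A_0$ has a bounded evolution family which commutes with $e^{-rA_0}$;
\item[(ii)] $A$ has an evolution family for which the sets \eqref{eq:weis} are bounded;
\item[(iii)] the operators in the convex hull of $\{A(t):t\in I\}$ are isomorphisms from $X_1$ onto $X_0$ and have maximal $L^p$-regularity, with uniform constants for each $p\in(1,\infty)$;
\item[(iv)] $A$ fails maximal $L^p_v$-regularity for every $p\in(1,\infty)$ and $v\in A_p$.
\end{enumerate}
If $q=2$, then $X_0$ is a Hilbert space. If $q\ne2$, then \textup{(S)} holds.
\end{theorem}

For $q=2$ this shows that the $H^\infty$-calculus cannot be omitted from Theorems \ref{thm:weis} and \ref{thm:main}, and that \cite[Theorem 1.1]{GV} does not extend to all bounded analytic semigroups. The inequality in (S) cannot be omitted either, since $X_1$ is also the domain of a positive self-adjoint operator. For $q\neq2$ it shows that $\Rr$-boundedness cannot be replaced by boundedness together with maximal regularity of the autonomous problems in (iii).

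Let us indicate the method and its sources. Operator sums were used for continuous $A$ in \cite{PS}. In the commuting case sufficiency is in essence the sum theorem of Kalton and Weis \cite{KW}. Its non-commuting version \cite{PSi} requires decay of commutators, which (S) does not provide. Our final summation follows \cite{KW} and the comparison theorem of Kalton, Kunstmann and Weis \cite{KKW}. It needs estimates slightly beyond both ends of the scale between $X_0$ and $X_1$. The main new point is that the estimate in (2) improves itself to such estimates. For this we use Widman's hole-filling device \cite{Wid} in the spectral variable of $A_0$, together with an argument in the spirit of James' characterization of superreflexivity \cite{Ja}.

\medskip
\textbf{Overview.} Section \ref{sec:prel} collects preliminaries. Section \ref{sec:sum} contains a theorem on sums of non-commuting operators. Theorems \ref{thm:weis} and \ref{thm:main} are deduced from it in Section \ref{sec:MR}, and Theorem \ref{thm:ex} is proved in Section \ref{sec:ex}.

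\medskip
\textbf{Notation.} All spaces are complex. We write $x\lesssim y$ if $x\le Cy$ with a constant $C$ that does not depend on the variable quantities.

\section{Preliminaries}\label{sec:prel}

\subsection{$\Rr$-boundedness and UMD spaces}
The facts in this subsection can be found in \cite{HNVW}. Let $(r_j)$ be a Rademacher sequence on $\Omega$, and let $\Rad_m(Z)$ be $Z^m$ with the norm $\|\sum_jr_jz_j\|_{L^2(\Omega;Z)}$. A family $\mathscr T\subseteq\calL(Z,Z')$ is \emph{$\Rr$-bounded} if the operators $\diag(T_1,\dots,T_m):\Rad_m(Z)\to\Rad_m(Z')$ are bounded uniformly in $m$ and $T_j\in\mathscr T$. In Hilbert spaces this is the same as boundedness. The property passes to sums, products and strongly closed absolutely convex hulls. If $\mathscr T\subseteq\calL(X)$ is $\Rr$-bounded, then the multiplications by strongly measurable $\mathscr T$-valued functions are $\Rr$-bounded on $L^p(I,v;X)$. In particular, this applies to the modulations $M_\tau f(t)=e^{i\tau t}f(t)$, $\tau\in\R$.

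UMD spaces are reflexive and $K$-convex. The UMD property passes to duals and to Bochner spaces with exponent in $(1,\infty)$. Every UMD space has \emph{martingale cotype} $q$ for some $q<\infty$: the differences of a martingale $(f_l)_{l=0}^k$ satisfy $(\sum_l\|d_l\|_{L^q}^q)^{1/q}\le C\|f_k\|_{L^q}$. If $Z$ is UMD, then all $\Rad_m(Z)$ and their duals have this property with the same $q$ and $C$. Indeed, $\Rad_m(Z)\subseteq L^2(\Omega;Z)$, and its dual is uniformly isomorphic to $\Rad_m(Z^*)$.

\subsection{Sectorial operators}
A closed densely defined operator $B$ is \emph{sectorial} if $P_\mu=\mu(\mu+B)^{-1}$ exists for all $\mu>0$ and $\sup_\mu\|P_\mu\|<\infty$. It is \emph{$\Rr$-sectorial} if $\{P_\mu:\mu>0\}$ is $\Rr$-bounded. We refer to \cite{Haase} for angles, fractional powers and the functional calculus. On a UMD space, a bounded $H^\infty$-calculus implies $\Rr$-sectoriality with the same angle \cite[Theorem 5.3]{KW}.

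Let $B$ be sectorial and invertible on $Z$. We write $Z_s=\Dom(B^s)$ and $\|z\|_s=\|B^sz\|$ for $s\in\R$, and $Q_\mu=1-P_\mu=B(\mu+B)^{-1}$. Then $P_\mu\to1$ strongly as $\mu\to\infty$, and by the moment inequality
\begin{equation}\label{eq:PQ}
\|B^sP_\mu\|\le C\mu^s,\qquad\|B^{-s}Q_\mu\|\le C\mu^{-s},\qquad0\le s\le1.
\end{equation}
For $\psi(z)=z^{1/2}(1+z)^{-1/2}(2+z)^{-1/2}$ we have
\begin{equation}\label{eq:psi}
\psi(B/\mu)^2=P_{2\mu}-P_\mu=\tfrac12P_{2\mu}Q_\mu,\qquad\|B^s\psi(B/\mu)\|\le C\mu^s\quad(|s|<\tfrac12).
\end{equation}
The constants depend only on $s$ and $\sup_\mu\|P_\mu\|$.

\subsection{The time derivative}
Let $X$ be UMD, $p\in(1,\infty)$ and $v\in A_p$. Let $D=d/dt$ on $L^p(I,v;X)$, with zero initial condition if $a>-\infty$. Then $(\mu+D)^{-1}f(t)=\int_a^te^{-\mu(t-s)}f(s)\,ds$. For $h\in2^\Z$ let $\mathscr D_h$ be the set of dyadic intervals of length $h$, and put
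\[E_{h,j}f=\sum_{\Delta\in\mathscr D_h}\one_{\Delta+jh}\,\frac1h\int_\Delta f(s)\,ds,\qquad j=2,3.\]

\begin{lemma}\label{lem:D}
The operator $D$ is $\Rr$-sectorial, and the family of all $E_{h,j}$ is $\Rr$-bounded on $L^p(\R,v;X)$.
\end{lemma}

\begin{proof}
By restriction we may take $I=\R$. Scalar Mihlin multipliers are bounded on $L^p(\R,v;X)$, see \cite[Section 3]{MV}. Hence $D$ has a bounded $H^\infty$-calculus and is $\Rr$-sectorial.

Let $\varphi\in C_c^\infty(0,5)$ equal $1$ on $[1,4]$, and let $\varphi_h=h^{-1}\varphi(\cdot/h)$. Writing $e^t\varphi(t)=\int g(\xi)e^{i\xi t}\,d\xi$ with $g\in L^1(\R)$, we get
\[\varphi_h*f=\int_\R g(\xi)M_{\xi/h}(1+hD)^{-1}M_{-\xi/h}f\,d\xi.\]
So these convolutions are $\Rr$-bounded. Finally, $E_{h,j}f=\sum_F\one_{F+jh}\,(\varphi_h*(\one_Ff))$, where $F$ runs through the eight sets obtained as the union of every eighth interval of $\mathscr D_h$.
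\end{proof}

\section{A class of non-commuting operator sums}\label{sec:sum}

\subsection{Assumptions and main result on sums}
We work with the following hypotheses.
\begin{enumerate}
\item[(H1)] $Z$ is a UMD space, and $B$ is an invertible sectorial operator on $Z$ with a bounded $H^\infty$-calculus.
\item[(H2)] $D$ is $\Rr$-sectorial on $Z$, and $J(\mu)=(\mu+D)^{-1}$ commutes with the resolvent of $B$.
\item[(H3)] $b\in\calL(Z)$, and for some $\delta\in(0,\frac12)$ one has $bZ_\delta\subseteq Z_\delta$ and $\|bz\|_\theta\le M\|z\|_\theta$ for $\theta=\pm\delta$ and $z\in Z_\theta$.
\end{enumerate}
Let $G=D+bB$ on $\E=\Dom(D)\cap Z_1$. As before, an admissible realization is a sectorial extension $\Gb$ of $G$ with $\Dom(\Gb^2)\subseteq\E$. We write $R(\lambda)=(\lambda+\Gb)^{-1}$ and $U(\lambda)=\lambda BR(\lambda)^2$.
\begin{enumerate}
\item[(H4)] $G$ has an admissible realization for which $\{U(\lambda):\lambda>0\}$ is $\Rr$-bounded.
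\end{enumerate}

\begin{theorem}\label{thm:sum}
Assume \textup{(H1)--(H4)}. Then $\lambda+G:\E\to Z$ is bijective for all $\lambda\ge0$, and $\sup_{\lambda\ge0}\|B(\lambda+G)^{-1}\|<\infty$.
\end{theorem}

\subsection{Estimates on a single scale}\label{sec:single}
In this subsection we use neither the $H^\infty$-calculus nor $\Rr$-boundedness. We keep the rest of (H1)--(H4), and assume that
\begin{equation}\label{eq:M}
\|P_\mu\|,\ \|\mu J(\mu)\|,\ \|U(\mu)\|\le M,\qquad\mu>0,
\end{equation}
and that $Z$ and $Z^*$ have martingale cotype $q$ with constant $M$. \emph{All implicit constants depend only on $M$, $q$ and $\delta$.} In particular, they do not depend on $\|B^{-1}\|$ or on $\sup_\mu\|\mu R(\mu)\|$.

\begin{proposition}\label{prop:single}
There is $\varepsilon=\varepsilon(M,q,\delta)\in(0,\delta)$ such that $U=U(1)$ satisfies
\[\|Ug\|_\varepsilon+\|Ug\|_{-\delta}\lesssim\|g\|,\quad\|Ug\|\lesssim\|g\|_{-\varepsilon}\quad(g\in Z),\qquad\|Ug\|\lesssim\|g\|_\delta\quad(g\in Z_\delta).\]
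\end{proposition}

We need three lemmas. The first one passes from $R(\lambda)^2$ to $R(\lambda)$.

\begin{lemma}\label{lem:first}
Let $\lambda>0$. Then $R(\lambda)Z_\delta\subseteq\E$, $R(\lambda)Z\subseteq Z_{1-\delta}$, and
\begin{align}
\|R(\lambda)g\|_1&\lesssim\lambda^{-\delta}\|g\|_\delta,&&g\in Z_\delta,\label{eq:one}\\
\|R(\lambda)g\|_{1-\delta}&\lesssim\lambda^{-\delta}\|g\|,&&g\in Z.\label{eq:two}
\end{align}
\end{lemma}

\begin{proof}
Let $L\ge1$, and for $n\ge0$ put $\mu_n=2^n\lambda$ and $\nu_n=\mu_n/L$. Let $\Pi_0=P_{\nu_0}$ and $\Pi_n=P_{\nu_n}-P_{\nu_{n-1}}$ for $n\ge1$. Then $\sum_n\Pi_n=1$ strongly, and by \eqref{eq:PQ}
\[\|B\Pi_n\|\lesssim\nu_n,\quad\|B^{1-\delta}\Pi_n\|\lesssim\nu_n^{1-\delta}\quad(n\ge0),\qquad\|B^{-\delta}\Pi_n\|\lesssim\nu_n^{-\delta}\quad(n\ge1).\]
By \eqref{eq:M}, the operator $V_n=R(\lambda)-R(\mu_n)=\int_\lambda^{\mu_n}R(\mu)^2\,d\mu$ satisfies $\|BV_n\|\lesssim n$.

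\emph{Step 1.} If $g\in Z_1$, then $J(\mu)g\in\E$ and $(\mu+G)J(\mu)g=g+bJ(\mu)Bg$. Hence
\begin{equation}\label{eq:I}
R(\mu)g=J(\mu)g-R(\mu)bJ(\mu)Bg,\qquad g\in Z_1.
\end{equation}
For $g\in Z_\delta$ this gives
\[R(\lambda)\Pi_ng=V_n\Pi_ng+J(\mu_n)\Pi_ng-R(\mu_n)bJ(\mu_n)B\Pi_ng.\]
The first two terms have $\|\cdot\|_1$-norm $\lesssim(n+1)\nu_n^{-\delta}\|g\|_\delta$. In the third term, $\|bJ(\mu_n)B\Pi_ng\|_\delta\lesssim L^{-1}\|g\|_\delta$. For $\kappa,\lambda_0>0$ let
\[K=\sup_{\mu\ge\lambda_0}\mu^\delta\|BP_\kappa R(\mu)B^{-\delta}\|,\]
which is finite because $\Gb$ is sectorial. Apply $P_\kappa$ to the last identity, sum over $n$, and take the supremum over $\lambda\ge\lambda_0$. We obtain
\begin{equation}\label{eq:absorb}
K\lesssim\sum_{n\ge0}2^{-n\delta}\big((n+1)L^\delta+K/L\big)\lesssim L^\delta+K/L.
\end{equation}
A large $L$ gives $K\lesssim1$. Letting $\kappa\to\infty$ and using reflexivity, we get $R(\lambda)g\in Z_1$ and \eqref{eq:one}.

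\emph{Step 2.} Let $g\in Z_\delta$ and $u_\mu=\mu R(\mu)R(\lambda)g\in\Dom(\Gb^2)\subseteq\E$. By \eqref{eq:one}, $u_\mu=\frac\mu{\mu-\lambda}(R(\lambda)g-R(\mu)g)$ tends to $R(\lambda)g$ in $Z_1$ as $\mu\to\infty$. Also $(\lambda+G)u_\mu=\mu R(\mu)g\to g$. Thus $Du_\mu$ converges, and $R(\lambda)g\in\E$. In particular,
\begin{equation}\label{eq:II}
R(\mu)g=J(\mu)g-J(\mu)bBR(\mu)g,\qquad g\in Z_\delta,\ \mu>0.
\end{equation}

\emph{Step 3.} Let $g\in Z_\delta$ with $\|g\|\le1$. Now put $K=\sup_{\mu>0}\mu^\delta\|R(\mu)g\|_{1-\delta}$, which is finite by \eqref{eq:one}. By \eqref{eq:II},
\[\Pi_nR(\lambda)g=\Pi_nV_ng+\Pi_nJ(\mu_n)g-\Pi_nJ(\mu_n)bBR(\mu_n)g.\]
In the norm $\|\cdot\|_{1-\delta}$ the first two terms are $\lesssim(n+1)\nu_n^{-\delta}$. The third is $\lesssim L^{-1}\|bBR(\mu_n)g\|_{-\delta}\lesssim L^{-1}\mu_n^{-\delta}K$. So \eqref{eq:absorb} holds again, and $K\lesssim1$. By density, \eqref{eq:two} follows.
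\end{proof}

For $s\in\{\delta,1-\delta\}$ let $\phi_s(\mu)=\mu^{-s}B^sP_\mu$, and define the seminorm
\[\Phi_\mu(x)=\|\phi_\delta(\mu)x\|+\|\phi_{1-\delta}(\mu)x\|=\mu^{-\delta}\|P_\mu x\|_\delta+\mu^\delta\|Q_\mu x\|_{-\delta}.\]
By \eqref{eq:PQ}, $\Phi_\mu(x)\lesssim\|x\|$. From $\phi_s(\mu)P_\nu=(\nu/\mu)^sP_\mu\phi_s(\nu)$ and $\phi_s(\mu)Q_\nu=(\mu/\nu)^{1-s}Q_\mu\phi_s(\nu)$ we see that
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi_\mu(P_\nu x)&\lesssim(\nu/\mu)^\delta\,\Phi_\nu(x),&&\nu\le\mu,\\
\Phi_\mu(Q_\nu x)&\lesssim(\mu/\nu)^\delta\,\Phi_\nu(x),&&\nu\ge\mu.
\end{aligned}
\end{equation}
The second lemma says that $\Phi_\mu(x)$ cannot be large on a long range of scales.

\begin{lemma}\label{lem:scale}
For $\eta\in(0,1)$ there is $L=L(\eta,M,q,\delta)$ with the following property. For all $x\in Z$ and $\nu>0$ there is $\mu\in[\nu/\eta,L\nu]$ such that $\Phi_\mu(x)\le\eta\|x\|$.
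\end{lemma}

\begin{proof}
Let $\|x\|=1$, $\Lambda\ge1/\eta$ and $k\ge1$. Put $x_i=Q_{\nu\Lambda^{2i-1}}x$ for $1\le i\le2^k$, so that $\|x_i\|\lesssim1$. Consider the dyadic martingale generated by the function $i\mapsto x_i$ on $\{1,\dots,2^k\}$. By martingale cotype, one of its $k$ differences has $L^q$-norm $\lesssim k^{-1/q}$. Hence there is a dyadic block such that the averages $y_-$ and $y_+$ of the $x_i$ over its left and right halves satisfy $\|y_--y_+\|\lesssim k^{-1/q}$.

Let $j$ be the last index of the left half, and let $\mu=\nu\Lambda^{2j}$. By \eqref{eq:Phi}, $\Phi_\mu(x-x_i)\lesssim\Lambda^{-\delta}$ for $i\le j$, and $\Phi_\mu(x_i)\lesssim\Lambda^{-\delta}$ for $i>j$. Therefore
\[\Phi_\mu(x)\le\Phi_\mu(x-y_-)+\Phi_\mu(y_--y_+)+\Phi_\mu(y_+)\lesssim\Lambda^{-\delta}+k^{-1/q}.\]
Choose $\Lambda$ and $k$ large, and let $L=\Lambda^{2^{k+1}}$.
\end{proof}

The third lemma is the self-improvement. It does not involve $\Gb$.

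\begin{lemma}[Hole filling]\label{lem:hole}
Suppose that
\begin{equation}\label{eq:apriori}
\|w\|_1\lesssim\mu^{-\delta}\|(\mu+G)w\|_\delta
\end{equation}
for all $\mu\ge1$ and all $w\in\E$ with $(\mu+G)w\in Z_\delta$. Then there is $\varepsilon=\varepsilon(M,q,\delta)\in(0,\delta)$ such that every $u\in\E$ with $g=(1+G)u\in Z_\delta$ belongs to $Z_{1+\varepsilon}$ and satisfies $\|u\|_{1+\varepsilon}\lesssim\|g\|_\delta$.
\end{lemma}

\begin{proof}
Let $\|g\|_\delta\le1$ and $y=Bu$. Then $\|y\|\lesssim1$. For $\mu\ge1$ we have $Q_\mu u\in\E$, $\mu Q_\mu u=P_\mu y$ and $bQ_\mu-Q_\mu b=P_\mu bQ_\mu-Q_\mu bP_\mu$. Hence
\[(\mu+G)Q_\mu u=Q_\mu g+(1-\mu^{-1})P_\mu y+P_\mu bQ_\mu y-Q_\mu bP_\mu y.\]
By (H3) and \eqref{eq:PQ}, $\|Q_\mu bP_\mu y\|_\delta\lesssim\|P_\mu y\|_\delta$ and $\|P_\mu bQ_\mu y\|_\delta\lesssim\mu^{2\delta}\|Q_\mu y\|_{-\delta}$. Thus \eqref{eq:apriori} yields
\begin{equation}\label{eq:hole}
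\|Q_\mu y\|\lesssim N(\mu):=\mu^{-\delta}+\Phi_\mu(y),\qquad\mu\ge1.
\end{equation}

Given $\nu\ge1$ and $\eta\in(0,\frac12)$, let $\mu\in[\nu/\eta,L\nu]$ be as in Lemma \ref{lem:scale} for $x=Q_\nu y$. By \eqref{eq:Phi} and \eqref{eq:hole},
\[N(\mu)\le\mu^{-\delta}+\Phi_\mu(P_\nu y)+\eta\|Q_\nu y\|\lesssim\eta^\delta N(\nu),\]
with a constant independent of $\eta$. Fix $\eta$ so small that $N(\mu)\le\frac12N(\nu)$. Starting from $\mu_0=1$, we obtain numbers $\mu_j$ with $2\mu_j\le\mu_{j+1}\le L\mu_j$ and $N(\mu_j)\lesssim2^{-j}$.

For $\mu\in[\mu_j,\mu_{j+1}]$ we have $Q_\mu=(Q_\mu+\frac{\mu_j}\mu P_\mu)Q_{\mu_j}$. So $\|Q_\mu y\|\lesssim2^{-j}\lesssim\mu^{-2\varepsilon}$, where $2\varepsilon=\min\{\delta,1/\log_2L\}$. By \eqref{eq:psi},
\[y=P_1y+\frac12\sum_{n\ge0}P_{2^{n+1}}Q_{2^n}y,\]
and the $n$-th term has $\|\cdot\|_\varepsilon$-norm $\lesssim2^{-n\varepsilon}$. Hence $\|y\|_\varepsilon\lesssim1$.
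\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:single}]
Write $R=R(1)$.

\emph{Step 1.} Lemma \ref{lem:first} implies \eqref{eq:apriori}. So Lemma \ref{lem:hole} gives
\begin{equation}\label{eq:three}
\|Rg\|_{1+\varepsilon}\lesssim\|g\|_\delta,\qquad g\in Z_\delta.
\end{equation}

\emph{Step 2.} We apply Lemma \ref{lem:hole} on $Z^*$ to $G'=D^*+b^*B^*$, defined on $\E'=\Dom(D^*)\cap\Dom(B^*)$. The assumptions on $B$, $D$ and $b$ pass to the adjoints, with the two inequalities of (H3) interchanged. Moreover,
\begin{equation}\label{eq:dual}
\lb(\mu+G)u,B^*w\rb=\lb Bu,(\mu+G')w\rb,\qquad u\in\E,\ w\in\E'.
\end{equation}
Only $\lb Du,B^*w\rb=\lb Bu,D^*w\rb$ needs a comment. It holds for $P_\kappa u$ in place of $u$, since $BP_\kappa$ is bounded and commutes with $D$, and we can let $\kappa\to\infty$.

Suppose that $w\in\E'$ and $g'=(\mu+G')w\in\Dom((B^*)^\delta)$. For $g\in Z_\delta$ take $u=R(\mu)g$ in \eqref{eq:dual}. This gives $\lb g,B^*w\rb=\lb B^{1-\delta}R(\mu)g,(B^*)^\delta g'\rb$, so \eqref{eq:two} implies \eqref{eq:apriori} for $G'$.

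Next let $g'\in\Dom((B^*)^\delta)$ be arbitrary, and define $w\in\Dom(B^*)$ by
\[B^*w=(B^{1-\delta}R)^*(B^*)^\delta g'.\]
For $x\in\Dom(D)$ we have $B^{-1}x\in\E$, and therefore
\[\lb x+Dx,w\rb+\lb x,b^*B^*w\rb=\lb(1+G)B^{-1}x,B^*w\rb=\lb x,g'\rb.\]
Thus $w\in\E'$ and $(1+G')w=g'$. Lemma \ref{lem:hole} now gives $\|(B^*)^\varepsilon(B^{1-\delta}R)^*\|\lesssim1$, where we decrease $\varepsilon$ if necessary. By duality,
\begin{equation}\label{eq:four}
\|Rg\|_{1-\delta}\lesssim\|g\|_{-\varepsilon},\qquad g\in Z.
\end{equation}

\emph{Step 3.} We claim that for $s\in\{0,\delta\}$,
\begin{equation}\label{eq:five}
\|Rg\|_s\lesssim\|g\|\quad(g\in Z),\qquad\|Rg\|_1\lesssim\|g\|_{1-s}\quad(g\in Z_{1-s}).
\end{equation}
For the first estimate we may assume $g\in Z_\delta$. By \eqref{eq:PQ} and \eqref{eq:II},
\[\|Q_1Rg\|_s\lesssim\|Rg\|_{1-\delta},\qquad\|P_1Rg\|_s\lesssim\|g\|+\|bBRg\|_{-\delta}\lesssim\|g\|+\|Rg\|_{1-\delta},\]
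and \eqref{eq:two} applies. For the second estimate, \eqref{eq:one} and \eqref{eq:I} give
\[\|RQ_1g\|_1+\|RP_1g\|_1\lesssim\|Q_1g\|_\delta+\|P_1g\|_1+\|P_1g\|_{1+\delta}\lesssim\|g\|_{1-s}.\]

\emph{Step 4.} Combining \eqref{eq:one}, \eqref{eq:two}, \eqref{eq:three}, \eqref{eq:four} and \eqref{eq:five}, we find
\begin{align*}
\|R^2g\|_{1+\varepsilon}&\lesssim\|Rg\|_\delta\lesssim\|g\|,&\|R^2g\|_1&\lesssim\|Rg\|_{1-\delta}\lesssim\|g\|_{-\varepsilon},\\
\|R^2g\|_{1-\delta}&\lesssim\|Rg\|\lesssim\|g\|,&\|R^2g\|_1&\lesssim\|Rg\|_1\lesssim\|g\|_\delta.
\end{align*}
Since $U=BR^2$, these are the required estimates.
\end{proof}

\subsection{Summation over the scales}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
\emph{Step 1.} Let $\lambda_1,\dots,\lambda_l>0$. On $\Rad_l(Z)$ consider
\[\widetilde B=\diag(B/\lambda_j),\qquad\widetilde D=\diag(D/\lambda_j),\qquad\widetilde b=\diag(b,\dots,b).\]
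The sum $\widetilde D+\widetilde b\widetilde B$ has the admissible realization $\diag(\Gb/\lambda_j)$, for which $\widetilde U(\mu)=\diag(U(\mu\lambda_j))$. By the $\Rr$-sectoriality of $B$ and $D$ and by (H4), the bounds \eqref{eq:M} hold with a constant independent of $l$ and the $\lambda_j$. The same is true of the martingale cotype. It is also true of (H3), because $\widetilde B^\theta\widetilde b\widetilde B^{-\theta}$ acts as $B^\theta bB^{-\theta}$ in every coordinate.

Proposition \ref{prop:single} and \eqref{eq:psi} therefore give, for $m,n\in\Z$,
\[\|\psi(2^{-m}\widetilde B)\widetilde U(1)\psi(2^{-n}\widetilde B)\|\lesssim\min\{2^{-\varepsilon m},2^{\delta m},2^{-\varepsilon n},2^{\delta n}\}\le2^{-\varepsilon\max\{|m|,|n|\}}.\]
Write $\psi_n(\lambda)=\psi(2^{-n}B/\lambda)$ and $U_{mn}(\lambda)=\psi_m(\lambda)U(\lambda)\psi_n(\lambda)$. We have shown that $\{U_{mn}(\lambda):\lambda>0\}$ has $\Rr$-bound $\lesssim2^{-\varepsilon\max\{|m|,|n|\}}$.

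\emph{Step 2.} Let $\lambda_k=2^k\lambda_0$ for $0\le k<l$, with $\lambda_0>0$ arbitrary. By the $H^\infty$-calculus, $\|\sum_k\pm\psi_n(\lambda_k)\|\lesssim1$, uniformly in $n$, $l$, $\lambda_0$ and the signs. Hence, for $g\in Z$ and $g'\in Z^*$,
\begin{align*}
\Big|\sum_k&\lb\psi_m(\lambda_k)U_{mn}(\lambda_k)\psi_n(\lambda_k)g,g'\rb\Big|\\
&\le\Big\|\sum_kr_kU_{mn}(\lambda_k)\psi_n(\lambda_k)g\Big\|_{L^2(\Omega;Z)}\Big\|\sum_kr_k\psi_m(\lambda_k)^*g'\Big\|_{L^2(\Omega;Z^*)}\\
&\lesssim2^{-\varepsilon\max\{|m|,|n|\}}\|g\|\,\|g'\|.
\end{align*}
By \eqref{eq:psi}, $\sum_n\psi_n(\lambda)^2=1$ strongly. Summing over $m$ and $n$ we obtain $\|\sum_kU(\lambda_k)\|\lesssim1$.

\emph{Step 3.} It follows that
\[B\big(R(\lambda)-R(2^l\lambda)\big)=\int_\lambda^{2^l\lambda}U(\mu)\frac{d\mu}\mu=\int_1^2\sum_{k=0}^{l-1}U(2^kr\lambda)\frac{dr}r\]
is bounded uniformly in $\lambda>0$ and $l$. For $g\in Z_\delta$ we let $l\to\infty$ and use \eqref{eq:one} to get $\|BR(\lambda)g\|\lesssim\|g\|$. For such $g$ we know that $R(\lambda)g\in\E$. Since $Z_\delta$ is dense and $B$ and $D$ are closed, both statements extend to all $g\in Z$. This proves the theorem for $\lambda>0$.

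Finally, $\|R(\lambda)\|\lesssim\|B^{-1}\|$. Hence $G=(1-\lambda R(\lambda))(\lambda+G)$ is bijective, as one sees by taking $\lambda$ small.
\end{proof}

\section{Maximal $L^p$-regularity}\label{sec:MR}

Assume (A). Let $Z=L^p(I,v;X_0)$ and $D=d/dt$. Let $B$ and $b$ be the pointwise actions of $A_0$ and $A(t)A_0^{-1}$. Then $Z_1=L^p(I,v;X_1)$, $\E=\mathrm{MR}^p(I,v)$ and $Gu=u'+Au$.

\subsection{The characterization}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(2)\Rightarrow(1)$: Condition (S) gives (H1). It gives (H3) for simple functions with values in $\Dom(A_0^\delta)$, and then in general by density. Lemma \ref{lem:D} gives (H2), and (2) is (H4). By Theorem \ref{thm:sum}, problem \eqref{eq:CP} is uniquely solvable and $\|u\|_{Z_1}\lesssim\|f\|_Z$. Since $(\lambda+D)u=f-Au$ and $D$ is sectorial, \eqref{eq:MR} follows.

$(1)\Rightarrow(2)$: By \eqref{eq:MR}, $G$ is an admissible realization of itself. We have $\lambda+i\tau+G=M_{-\tau}(\lambda+G)M_\tau$. Hence $R(z)=(z+G)^{-1}$ exists for $\operatorname{Re}z\ge0$, and it is a bounded holomorphic $\calL(Z,Z_1)$-valued function on this closed half-plane. Its boundary values $R(i\tau)=M_{-\tau}R(0)M_\tau$ form an $\Rr$-bounded family. By the Poisson formula, so does $\{R(\lambda):\lambda>0\}\subseteq\calL(Z,Z_1)$. By Lemma \ref{lem:D}, the operators $\lambda R(\lambda)=\lambda J(\lambda)(1-AR(\lambda))$ are then $\Rr$-bounded on $Z$. The product of the last two families contains all $\lambda R(\lambda)^2$.
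\end{proof}

\subsection{Evolution families}\label{sec:evol}
An \emph{evolution family for $A$} is a strongly continuous family $S(t,s)\in\calL(X_0)$, $s\le t$ in $I$, with $S(s,s)=1$ and $S(t,r)S(r,s)=S(t,s)$, such that for $x\in X_1$ one has $S(\cdot,s)x\in L^1(s,t;X_1)$ and
\begin{equation}\label{eq:evol}
x-S(t,s)x=\int_s^tA(r)S(r,s)x\,dr=\int_s^tS(t,r)A(r)x\,dr.
\end{equation}
If $S$ is uniformly bounded on $X_0$, we put
\[R(\lambda)f(t)=\int_a^te^{-\lambda(t-s)}S(t,s)f(s)\,ds,\qquad\lambda>0.\]
The function $\|\lambda R(\lambda)f(\cdot)\|$ is dominated by a multiple of the maximal function of $\|f(\cdot)\|$, so $\sup_\lambda\|\lambda R(\lambda)\|_{\calL(Z)}<\infty$. By Fubini's theorem, $R$ satisfies the resolvent identity, and $R(\lambda)^2$ has the kernel $(t-s)e^{-\lambda(t-s)}S(t,s)$.

\begin{proposition}\label{prop:evol}
Assume \textup{(A)}, and let $S$ be an evolution family for $A$ which is uniformly bounded on $X_0$.
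\begin{enumerate}
\item[(i)] $R(\lambda)(\lambda+G)u=u$ for all $u\in\E$.
\item[(ii)] If the sets \eqref{eq:weis} are bounded, then $R(\lambda)=(\lambda+\Gb)^{-1}$ for an admissible realization $\Gb$.
\item[(iii)] If they are $\Rr$-bounded, then $(2)$ of Theorem \ref{thm:main} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $u\in\E$ we have $P_\kappa u\to u$ in $\E$ and $P_\kappa u\in J(1)Z_1$. Also $J(1):Z_1\to\E$ is bounded. By density we may therefore take $u=\eta\otimes x$, where $x\in X_1$ and $\eta=J(1)\chi$ with $\chi\in C_c(I)$. By \eqref{eq:evol},
\[\partial_s\big[e^{-\lambda(t-s)}\eta(s)S(t,s)x\big]=e^{-\lambda(t-s)}S(t,s)\,((\lambda+G)u)(s),\]
and it remains to integrate in $s$.

(ii) By (i) and density, $\lambda R(\lambda)\to1$ strongly as $\lambda\to\infty$. So the pseudo-resolvent $R$ is injective, and it is the resolvent of a sectorial extension $\Gb$ of $G$. The kernel of $R(\lambda)^2$ is bounded by $Ce^{-\lambda(t-s)}$ in $\calL(X_0,X_1)$, whence $R(\lambda)^2Z\subseteq Z_1$. Moreover,
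\[(t-s)S(t,s)x=\int_s^t\big[S(r,s)x-(r-s)A(r)S(r,s)x\big]\,dr\]
for $x\in X_1$ by \eqref{eq:evol}, and for $x\in X_0$ by density. Take $x=e^{-\lambda(t-s)}f(s)$ and integrate in $s$. This gives $R(\lambda)^2f=J(\lambda)[R(\lambda)f-AR(\lambda)^2f]\in\Dom(D)$.

(iii) For $s<t$ let $h\in2^\Z$ be maximal such that $j=\lfloor t/h\rfloor-\lfloor s/h\rfloor\ge2$. Then $j\in\{2,3\}$. This partitions $\{s<t\}$ into squares $\{s\in\Delta,\ t\in\Delta+jh\}$, where for each $h$ and $j$ the interval $\Delta$ runs through a subfamily of $\mathscr D_h$. On such a square let $c$ be the right endpoint of $\Delta$. Then $t-c\ge h\ge c-s>0$, and the kernel of $\lambda BR(\lambda)^2$ equals
\[\lambda he^{-\lambda h}\cdot\frac1h\Big(1+\frac h{t-c}\,\frac{c-s}h\Big)\big[e^{-\lambda(t-c-h)}(t-c)A_0S(t,c)\big]\big[e^{-\lambda(c-s)}S(c,s)\big].\]
For fixed $h$ and $j$, the point $c$ is determined by $t$, and also by $s$. Extending functions by zero outside $I$, we can thus write
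\[\lambda BR(\lambda)^2=\sum_{h\in2^\Z}\sum_{j=2,3}\lambda he^{-\lambda h}\big(N_1E_{h,j}N_2+N_3E_{h,j}N_4\big).\]
Here the $N_i$ depend on $\lambda$, $h$ and $j$. They are multiplications by functions with values in the absolutely convex hull of the operators $S(t,s)$ and $(t-s)A_0S(t,s)$. Since $\sum_h\lambda he^{-\lambda h}\lesssim1$, the assertion follows from Lemma \ref{lem:D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weis}]
The first assertion follows from Proposition \ref{prop:evol} and Theorem \ref{thm:main}. It contains the sufficiency in the second assertion.

Conversely, let $S$ be uniformly bounded on $X_0$ and $X_1$, and let $A$ have maximal $L^p_v$-regularity. By Proposition \ref{prop:evol}(i), $R(\lambda)=(\lambda+G)^{-1}$. Fix $s<t$ and $x\in X_1$. Let $\lambda=1/(t-s)$ and $f(r)=\one_{(s,t)}(r)e^{-\lambda(r-s)}S(r,s)x$. Then $R(\lambda)f(r)=(r-s)f(r)$ on $(s,t)$, and $\|S(t,s)x\|_{X_1}\lesssim\|f(r)\|_{X_1}$ there. By H\"older's inequality and the $A_p$-condition,
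\begin{align*}
(t-s)^2\|S(t,s)x\|_{X_1}&\lesssim\int_s^t\|R(\lambda)f(r)\|_{X_1}\,dr\\
&\lesssim\Big(\int_s^tv^{1-p'}\Big)^{1/p'}\Big(\int_s^tv\Big)^{1/p}\|x\|_{X_0}\lesssim(t-s)\|x\|_{X_0}.\qedhere
\end{align*}
\end{proof}

\subsection{The commuting case}\label{sec:comm}
We compare our hypotheses with those of \cite[Theorem 4.9]{GV}, for a UMD space $X_0$ and $p\in(1,\infty)$. There $A_0$ has a bounded $H^\infty$-calculus of angle $<\pi/2$, and $A-A_0$ has an evolution family $T$ which commutes with $e^{-rA_0}$ and satisfies $\|T(t,s)\|\le Ce^{\omega(t-s)}$. Fix $\kappa>0$, and replace $A$, $A_0$ and $T$ by $A+\omega+\kappa$, $A_0+\kappa$ and $e^{-\omega(t-s)}T(t,s)$. Then $A_0$ is invertible, $T$ is bounded, and $S(t,s)=e^{-(t-s)A_0}T(t,s)$ is an evolution family for $A$ by \cite[Lemma 4.8]{GV}. The sets \eqref{eq:weis} are bounded.

Since $T$ commutes with $A_0^{-\delta}$, \eqref{eq:evol} gives
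\[\int_s^tT(t,r)\big[A(r)A_0^{-\delta}x-A_0^{-\delta}A(r)x\big]\,dr=0,\qquad x\in X_1.\]
So the bracket vanishes at its Lebesgue points, and (S) holds.

Let $\Gamma$ be the boundary of a sector whose angle lies between that of the calculus and $\pi/2$. The kernel of $\lambda BR(\lambda)^2$ is
\[\frac1{2\pi i}\int_\Gamma z(z-A_0)^{-1}\,\lambda(t-s)e^{-(\lambda+z)(t-s)}\,T(t,s)\,dz.\]
The scalar factor in the middle is $C\lambda|\lambda+z|^{-2}$ times a kernel dominated by the maximal operator. Moreover, $\int_\Gamma\lambda|\lambda+z|^{-2}|dz|\lesssim1$, and $\{z(z-A_0)^{-1}:z\in\Gamma\}$ is $\Rr$-bounded. Hence (Rbdd) implies (2) of Theorem \ref{thm:main}, and we recover maximal regularity for every $\kappa>0$. We do not track the constant as $\kappa\downarrow0$.

Finally, the sets \eqref{eq:weis} are $\Rr$-bounded whenever $\{T(t,s):s\le t\}$ is. By Theorem \ref{thm:weis}, in every UMD space (Rbdd) can thus be replaced by the $\Rr$-boundedness of $T$ on $X_0$ itself.

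\section{An example: switching on a binary tree}\label{sec:ex}

We now prove Theorem \ref{thm:ex}. As in \cite{BC,KL}, the operator $A_0$ is a Schauder multiplier. The coefficients oscillate at widely separated frequencies, a device familiar from \cite{Bou}. Each eigenvalue of $A_0$ averages out the faster oscillations and follows the slower ones. In this way different eigenvalues are steered to different leaves of a tree.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Until the end of Step 4 let $q\in(1,2]$. A number $\rho\in(0,1)$ will be chosen in Step 4.

\emph{Step 1: Construction.} Let $k\ge1$ and $N=2^k$. Let $H_k$ be a Hilbert space with a normalized basis $e_0,\dots,e_{N-1}$ and coordinate projections $\pi_n$. For $q<2$ we take the basis orthonormal. For $q=2$ we take the normalized functions $e^{in\theta}$ in $L^2((-\pi,\pi),|\theta|^{3/4}d\theta)$. In both cases the projections $\pi_0+\dots+\pi_n$ are bounded uniformly in $n$ and $k$. For $q=2$ this is the boundedness of the Riesz projection on the weighted space \cite{Bab}, and in this case
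\begin{equation}\label{eq:Dir}
\Big\|\sum_{n<N}e_n\Big\|^2\lesssim\int_0^\pi\min\{N,\theta^{-1}\}^2\theta^{3/4}\,d\theta\lesssim2^{k/4}.
\end{equation}

Let $V_k$ consist of all binary words $\sigma$ of length at most $k$, and of the pairs $(\sigma,\pm1)$ with $\sigma$ of length less than $k$. We identify the words of length $k$ with the integers $0,\dots,N-1$. For a shorter word $\sigma$ let $j(\sigma)$ be the integer with the $k$-digit expansion $\sigma10\cdots0$. For $\xi=(\xi_1,\dots,\xi_{N-1})\in\{-1,1\}^{N-1}$ define $\tau(\xi)$ on the unit vectors of $\ell^q(V_k)$ by
\[\one_\sigma\mapsto\one_{(\sigma,\xi_{j(\sigma)})},\qquad\one_{(\sigma,\xi_{j(\sigma)})}\mapsto\one_{\sigma1},\qquad\one_{(\sigma,-\xi_{j(\sigma)})}\mapsto\one_{\sigma0}\]
for $\sigma$ of length less than $k$, and $\one_\sigma\mapsto0$ for $\sigma$ of length $k$. This is a partial permutation, so it acts as a contraction on $Y_k=\ell^q(V_k;H_k)$.

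For an even integer $m=m(k)\ge2$, to be chosen in Step 3, put
\[\lambda_n=m^{2n+1},\qquad\xi_j(t)=\operatorname{sign}\sin(2\pi m^{2j}t),\]
with $\operatorname{sign}0=1$. On $Y_k$ define
\[A_0=\sum_n\lambda_n(1\otimes\pi_n),\qquad A(t)=\big(1-\rho\tau(\xi(t))\big)A_0.\]
Let $X_0$ be the $\ell^q$-sum of the $Y_k$, and let $A_0$ and $A(t)$ also denote the direct sums. As an $\ell^q$-sum of finite-dimensional Hilbert spaces, $X_0$ is isomorphic to $\ell^q$ \cite{Pe}, and it is a Hilbert space if $q=2$.

\emph{Step 2: Properties \textup{(i)--(iii)}.} For a matrix-valued function $F$ on $(0,\infty)$, summation by parts gives
\begin{equation}\label{eq:Abel}
\Big\|\sum_nF(\lambda_n)\otimes\pi_n\Big\|\lesssim\sup_{\lambda\ge1}\|F(\lambda)\|+\int_1^\infty\|F'(\lambda)\|\,d\lambda,
\end{equation}
with all norms taken in $\calL(Y_k)$. Hence $A_0$ is invertible and sectorial of angle zero. For $q\ne2$ it is a multiplication operator on a lattice, so it has a bounded $H^\infty$-calculus of angle zero. Since it commutes with $A(t)$, (S) then holds. In all cases $A_0$ is $\Rr$-sectorial of angle zero.

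For $z\in\C$ let $F(z)$ be the propagator from time $s$ to time $t=s+h$ of the system $y'+z(1-\rho\tau(\xi(\cdot)))y=0$. It is entire in $z$, and $\|F(z)\|\le\exp(-(\operatorname{Re}z-\rho|z|)h)$. Cauchy's estimate on discs of radius $1/h$ gives
\[\|F(\lambda)\|+h^{-1}\|F'(\lambda)\|\lesssim e^{-(1-\rho)\lambda h},\qquad\lambda>0.\]
On $Y_k$ we have $S(t,s)=\sum_nF(\lambda_n)\otimes\pi_n$. Applying \eqref{eq:Abel} to $F(\lambda)$ and $\lambda hF(\lambda)$, we bound the sets \eqref{eq:weis} uniformly in $k$. The direct sum commutes with $A_0$, so \eqref{eq:evol} extends from the summands to $X_1$. This proves (ii).

For $\gamma=(1-\rho)/2$, the family $A-\gamma A_0$ is a positive multiple of a family of the same form, with $\rho$ replaced by $\rho/(1-\gamma)<1$. So (i) holds for $\gamma A_0$, which we take as the reference operator in the statement.

An operator in the convex hull of the $A(t)$ has the form $\bar A=(1-\rho\bar\tau)A_0$, where $\bar\tau$ is a contraction commuting with $A_0$. These are uniform isomorphisms from $X_1$ onto $X_0$. For $\rho<\rho_1<1$ and $\operatorname{Re}z\ge0$,
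\[z(z+\bar A)^{-1}=\frac1{2\pi i}\int_{|\zeta|=\rho_1}(\zeta-\rho\bar\tau)^{-1}\,z\big(z+(1-\zeta)A_0\big)^{-1}\,d\zeta.\]
Since $|\arg(1-\zeta)|\le\arcsin\rho_1<\pi/2$, this family is $\Rr$-bounded in $z$, uniformly in $\bar A$. Now (iii) follows from Weis' theorem \cite{Weis}.

\emph{Step 3: Averaging.} Fix $k$, and let $f=\one_\emptyset\otimes\sum_na_ne_n$, constant in time. The solution of $u'+Au=f$, $u(0)=0$, satisfies $A_0u=\sum_na_ny_n\otimes e_n$, where
\[y_n=J_n\big[\one_\emptyset+\rho\tau(\xi(\cdot))y_n\big],\qquad J_ng(t)=\int_0^t\lambda_ne^{-\lambda_n(t-s)}g(s)\,ds.\]
Every product of $2k+1$ matrices $\tau(\xi)$ vanishes. Therefore
\[y_n=\sum_{l=0}^{2k}\big(\rho J_n\tau(\xi(\cdot))\big)^lJ_n\one_\emptyset.\]

Let $\mathsf E_n$ denote averaging over the coordinates $\xi_j$ with $j>n$. We claim that, for every function $W$ on $\{-1,1\}^{N-1}$,
\begin{equation}\label{eq:hom}
\big\|J_n[W(\xi(\cdot))]-(\mathsf E_nW)(\xi(\cdot))\big\|_{L^1(0,1)}\to0\qquad(m\to\infty).
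\end{equation}
It suffices to consider a product $W$ of distinct coordinates. If all its indices are at most $n$, then $W(\xi(\cdot))$ is a.e.\ constant on consecutive intervals of length $\frac12m^{-2n}=\frac m2\lambda_n^{-1}$, and the norm in \eqref{eq:hom} is $O(1/m)$. If its largest index is $j>n$, then $\mathsf E_nW=0$, and $W(\xi(\cdot))$ has mean zero on consecutive intervals of length $m^{-2j}$. Integration by parts then gives $|J_n[W(\xi(\cdot))]|\le2\lambda_nm^{-2j}\le2/m$. This proves the claim.

Put $\tau_n=\mathsf E_n\tau$. The operator $J_n$ is a contraction on $L^1$, and $\mathsf E_n(\tau\tau_n^l)=\tau_n^{l+1}$. So \eqref{eq:hom} and induction on $l$ show that
\[y_n-\sum_{l=0}^{2k}\rho^l\tau_n(\xi(\cdot))^l\one_\emptyset\to0\quad\text{in }L^1(0,1)\qquad(m\to\infty).\]
For a word $\sigma$ of length less than $k$, and independently of $\xi$,
\[\tau_n^2\one_\sigma=\begin{cases}\one_{\sigma1},&j(\sigma)\le n,\\\frac12(\one_{\sigma0}+\one_{\sigma1}),&j(\sigma)>n.\end{cases}\]
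If $\sigma$ is an initial segment of the word $n$, then the next digit of $n$ is $1$ exactly when $j(\sigma)\le n$. Let $z(n)$ be the number of zeros among the $k$ digits of $n$. It follows that the coordinate $y_{nn}$ of $y_n$ at the leaf $n$ converges in $L^1(0,1)$ to the constant
\[w_n=\rho^{2k}2^{-z(n)}.\]
Fix $m=m(k)$ such that $\|y_{nn}\|_{L^1(0,1)}\ge w_n/2$ for all $n<N$.

\emph{Step 4: Property \textup{(iv)}.} Since the $\pi_n$ are uniformly bounded, the value of $A_0u(t)$ at the leaf $n$ has norm $\gtrsim|a_ny_{nn}(t)|$. By Minkowski's inequality,
\[\|A_0u\|_{L^1(0,1;X_0)}\gtrsim\|(a_nw_n)_n\|_{\ell^q},\qquad\|f\|_{L^\infty(0,1;X_0)}=\Big\|\sum_na_ne_n\Big\|.\]
Note that $\|(w_n)_n\|_{\ell^r}=\rho^{2k}(1+2^{-r})^{k/r}$ for $1\le r<\infty$.

If $q=2$, take all $a_n=1$. By \eqref{eq:Dir}, the quotient $\|A_0u\|_{L^1}/\|f\|_{L^\infty}$ is $\gtrsim(\frac54\cdot2^{-1/4}\rho^4)^{k/2}$, and $\frac54>2^{1/4}$. If $q<2$, let $1/r=1/q-1/2$ and take $a_n=w_n^{r/2}$. Then the quotient is $\gtrsim\|(w_n)_n\|_{\ell^r}$. In both cases it tends to infinity with $k$, provided that $\rho$ is close enough to $1$. On $(0,1)$ we have $L^\infty\hookrightarrow L^p(v)\hookrightarrow L^1$ for all $v\in A_p$, so (iv) follows.

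\emph{Step 5: The case $q>2$.} Start from the example for $q'$, pass to the dual space, and replace $\tau(\xi(t))$ by the transpose of $\tau(\xi(1-t))$. This is again a partial permutation, so Step 2 is unchanged. On each summand, the new map $f\mapsto A_0u$ is the adjoint of the old one, up to the reflection $t\mapsto1-t$. It therefore has the same norm from $L^\infty$ to $L^1$, and (iv) holds.
\end{proof}

\end{document}
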